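\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\tn}{tn}
\DeclareMathOperator{\II}{II}
\newcommand{\M}{\mathbb M^n_K}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Fundamental gap on the sphere]{The Fundamental Gap of Convex Domains in the Sphere --- a short proof using chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By \cite{SWW, HWZ, DSW}, the first two Dirichlet eigenvalues of a convex domain of diameter $D$ in $\mathbb S^n$ differ by at least $3\frac{\pi^2}{D^2}$. We give a short, self-contained elliptic proof that treats all dimensions and diameters at once. It rests on a linear system with constant coefficients satisfied by the position vector and the logarithmic gradient of the first eigenfunction, viewed as maps into $\R^{n+1}$.
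\end{abstract}
\maketitle

\section{Introduction}

Let $\M$ be the simply connected $n$-dimensional space form of curvature $K\ge0$. By a convex domain we mean a nonempty bounded open set $\Omega\subset\M$ in which any two points are joined by a unique minimizing geodesic of $\M$, contained in $\Omega$. If $\lambda_1<\lambda_2$ are the two lowest Dirichlet eigenvalues of the Laplacian on $\Omega$, the \textit{fundamental gap} is
\[
\Gamma:=\lambda_2-\lambda_1 .
\]
For $K=0$, Andrews and Clutterbuck \cite{AC} proved the conjectured bound $\Gamma\ge 3\pi^2/D^2$, where $D$ is the diameter, and Ni \cite{Ni} found an elliptic version of their argument. On the unit sphere the same bound was obtained by Seto, Wang and Wei \cite{SWW} for $n\ge3$ and $D\le\pi/2$, by He, Wei and Zhang \cite{HWZ} for $n\ge3$ and $D<\pi$, and by Dai, Seto and Wei \cite{DSW} in every dimension. We give a new proof of the main theorem of \cite{DSW}, stated there for strictly convex domains.

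\begin{theorem}\label{main}
Every convex domain $\Omega\subset\M$, $K\ge0$, of diameter $D$ satisfies
\[
\lambda_2-\lambda_1\ge3\frac{\pi^2}{D^2}.
\]
\end{theorem}

On the way we recover the log-concavity estimate \cite[Theorem 1.2]{DSW}. The function $\tn_K$ is defined in \S\ref{prelim}.

\begin{theorem}\label{logconc}
Let $\Omega$ be as in Theorem \ref{main}, with first Dirichlet eigenfunction $\phi_1>0$. If $\gamma:[-s,s]\to\Omega$ is the unit-speed minimizing geodesic from $x$ to $y\ne x$, then
\begin{equation}\label{modulus}
\langle\nabla\log\phi_1(y),\gamma'(s)\rangle-\langle\nabla\log\phi_1(x),\gamma'(-s)\rangle
\le-2\tfrac{\pi}{D}\tan\left(\tfrac{\pi s}{D}\right)+(n-1)\tn_K(s).
\end{equation}
\end{theorem}

In \cite{DSW}, the estimate \eqref{modulus} comes from three ingredients: a parabolic preservation theorem from \cite{SWW}, proved by Jacobi field computations; a family of Riccati supersolutions; and the convergence of a nonlinear flow, as in \cite{HWZ}. Cho, Wei and Yang \cite{CWY}, extending \cite{GLL}, later replaced the parabolic analysis by stochastic calculus. They keep the Jacobi field computations, and for the Laplacian they compare with the model of \cite{SWW}, whose gap on $\mathbb S^2$ is smaller than $3\pi^2/D^2$.

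Our proof needs no flow, diffusion or Jacobi field. We embed $\M$ in $\R^{n+1}$ and test $\nabla\log\phi_1$ against the \emph{chord} from $x$ to $y$ instead of the geodesic. This has three effects. The Cartesian components of $\nabla\log\phi_1$ and of the position vector solve a closed linear system (Lemma \ref{system}). The direction of the chord stays fixed when $x$ and $y$ move as mirror images, so there is no second variation to compute (Lemma \ref{twopoint}). Finally, the resulting differential inequality has the right sign for every diameter, so that \eqref{modulus} follows by evaluating it at a maximum point.

The plan of passing from two-point log-concavity to the gap, and the comparison functions $\tan$ and $\sin$, are due to \cite{AC}. The quotient $\phi_2/\phi_1$ is used as in \cite{SWYY}. When $K=0$, our \S\ref{sec-log} is essentially the argument of \cite{Ni}. The operator $\cL$ below is the generator of the reflection coupling of \cite{Ken, Cra}, which is also used in \cite{GLL, CWY}. Two-point functions built from chords are familiar in submanifold geometry; see \cite{And}. What we add is the linear system and its use along chords. We rely only on textbook facts: elliptic regularity, Hopf's lemma, the min-max principle, Bochner's formula and Wirtinger's inequality.

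\subsection*{Outline of the paper}
In \S\ref{prelim} we reduce to smooth domains and prove two elementary lemmas. Theorem \ref{logconc} is proved in \S\ref{sec-log}, and Theorem \ref{main} in \S\ref{sec-gap}.

\section{Preliminaries}\label{prelim}

We realize $\M$ in $\R^{n+1}$ as the sphere of radius $1/\sqrt K$ about the origin if $K>0$, and as $\R^n\times\{0\}$ if $K=0$. Put
\[
\sn_K(s)=\frac{\sin(\sqrt Ks)}{\sqrt K},\qquad \cs_K(s)=\cos(\sqrt Ks),\qquad \tn_K(s)=\sqrt K\tan(\sqrt Ks),
\]
with $\sn_0(s)=s$. Thus $\sn_K'=\cs_K$ and $\cs_K'=-K\sn_K=-\tn_K\cs_K$.

It is enough to prove both theorems under the assumption
\begin{equation}\label{smooth}
\partial\Omega\text{ is smooth},\quad \II>0,\quad\text{and }\overline\Omega\text{ lies in an open hemisphere if }K>0,
\end{equation}
where $\II$ is the second fundamental form of $\partial\Omega$. This is a standard approximation. An open convex set in $\R^n$ is exhausted by bounded polytopes $\bigcap_i\{\ell_i<0\}$ with $\ell_i$ affine. Each polytope is exhausted, as $k\to\infty$, by the smooth convex sets $\{\sum_ie^{k\ell_i}<1\}$, which have $\II>0$. If $K>0$, the open cone over $\Omega$ is convex and omits the origin, so $\Omega$ lies in an open hemisphere. Central projection of this hemisphere onto $\R^n$ takes geodesics to lines, and therefore preserves convexity and the condition $\II>0$. So in all cases $\Omega$ is an increasing union of convex domains $\Omega_j$ satisfying \eqref{smooth}. Their diameters tend to $D$, and $\lambda_i(\Omega_j)\to\lambda_i(\Omega)$ by min-max. Their normalized positive first eigenfunctions form a minimizing sequence for the Rayleigh quotient of $\Omega$. They converge to that of $\Omega$ in $L^2$, hence locally in $C^1$ by interior estimates. Both theorems thus pass to the limit.

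From now on we assume \eqref{smooth}, so that $\sqrt K<\pi/D$. The eigenfunctions are smooth on $\overline\Omega$, and by Hopf's lemma $\nabla\phi_1$ is a nonzero inward normal along $\partial\Omega$. A geodesic segment in $\overline\Omega$ is transversal to $\partial\Omega$ at any endpoint lying on $\partial\Omega$, because a tangent geodesic leaves $\overline\Omega$ at once.

Write $v=\log\phi_1$ and $\hat\Omega=\{(x,y)\in\Omega\times\Omega: x\ne y\}$. We regard $s=\frac12d(x,y)$ as a function of $(x,y)$, and denote the left side of \eqref{modulus} by
\[
E(x,y)=(v\circ\gamma)'(s)-(v\circ\gamma)'(-s).
\]
The first lemma is a form of \cite[Lemmas 4.2 and 4.3]{AC} and \cite[Lemmas 3.4 and 3.5]{SWW}.

\begin{lemma}\label{boundary}
There is $C>0$ such that $E\le Cs$ on $\hat\Omega$. Moreover, $E(x,y)\to-\infty$ as $(x,y)$ tends to a pair of distinct points at least one of which lies on $\partial\Omega$.
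\end{lemma}

\begin{proof}
For the first claim it suffices to bound $\Hess v$ from above. Suppose $\Hess v(e_j,e_j)\to+\infty$ for unit vectors $e_j$. A subsequence converges to a unit vector $e$, necessarily at a boundary point. For large $j$,
\[
\phi_1\Hess\phi_1(e_j,e_j)-\langle\nabla\phi_1,e_j\rangle^2=\phi_1^2\Hess v(e_j,e_j)>0.
\]
Hence $\langle\nabla\phi_1,e\rangle=0$ and $\Hess\phi_1(e,e)\ge0$. But then $e$ is tangent to $\partial\Omega$, so $\Hess\phi_1(e,e)=-|\nabla\phi_1|\II(e,e)<0$, a contradiction.

For the second claim, consider $(v\circ\gamma)'(s)=\langle\nabla\phi_1(y),\gamma'(s)\rangle/\phi_1(y)$. It stays bounded if $y$ tends to an interior point. If $y$ tends to a boundary point, the numerator has a negative limit by transversality, so the quotient tends to $-\infty$. The term $-(v\circ\gamma)'(-s)$ behaves in the same way with respect to $x$.
\end{proof}

The second lemma is proved by a classical averaging argument; compare \cite{Cro}.

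\begin{lemma}\label{lambda}
If $K>0$, then $\lambda_1\ge\pi^2/D^2$.
\end{lemma}

\begin{proof}
A great circle that meets $\Omega$ does so in a single arc $I$ of length at most $D$, and $\phi_1$ vanishes at the ends of $I$. Wirtinger's inequality gives $\int_I|\nabla\phi_1|^2\ge\frac{\pi^2}{D^2}\int_I\phi_1^2$. Arclength on a great circle, averaged over $O(n+1)$, is a multiple of the volume measure. Hence $\int_\Omega|\nabla\phi_1|^2\ge\frac{\pi^2}{D^2}\int_\Omega\phi_1^2$.
\end{proof}

\section{Proof of Theorem \ref{logconc}}\label{sec-log}

\subsection{A linear system}
Let $Lf=\Delta f+2\langle\nabla v,\nabla f\rangle$. By the product rule,
\begin{equation}\label{ground}
L(f/\phi_1)=(\Delta f+\lambda_1f)/\phi_1 .
\end{equation}
We let $L$ act componentwise on maps $\Omega\to\R^{n+1}$, and apply it to
\[
P(z)=z\qquad\text{and}\qquad Y=\tfrac{n-1}{2}KP-\nabla v .
\]

\begin{lemma}\label{system}
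With $\Lambda=\lambda_1+\frac{(n-1)^2}{4}K$,
\begin{equation}\label{PY}
LP=-KP-2Y,\qquad LY=-KY-2K\Lambda P .
\end{equation}
\end{lemma}

\begin{proof}
Fix $e\in\R^{n+1}$ and let $h=\langle P,e\rangle$. Then $\Hess h=-Kh\,g$, where $g$ is the metric, and $\langle\nabla f,\nabla h\rangle=\langle\nabla f,e\rangle$ for every function $f$. Hence
\[
LP=-nKP+2\nabla v=-KP-2Y.
\]
Since $\Ric=(n-1)Kg$, Bochner's formula gives
\begin{align*}
\Delta\langle\nabla\phi_1,\nabla h\rangle
&=2\langle\Hess\phi_1,\Hess h\rangle+\big(-\lambda_1-nK+2(n-1)K\big)\langle\nabla\phi_1,\nabla h\rangle\\
&=2K\lambda_1\phi_1h+\big((n-2)K-\lambda_1\big)\langle\nabla\phi_1,\nabla h\rangle .
\end{align*}
By \eqref{ground}, this says $L(\nabla v)=2K\lambda_1P+(n-2)K\nabla v$. Therefore
\[
LY=\tfrac{n-1}{2}K(-KP-2Y)-2K\lambda_1P-(n-2)K\left(\tfrac{n-1}{2}KP-Y\right)=-KY-2K\Lambda P.\qedhere
\]
\end{proof}

\subsection{Chords and reflections}
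For a scalar or vector valued function $V$ on $\Omega$, write $[V]=\frac12(V(y)-V(x))$. On $\hat\Omega$ define
\[
\nu=\frac{y-x}{|y-x|},\qquad Z=\langle[Y],\nu\rangle .
\]
The geodesic from $x$ to $y$ is $\gamma(t)=\cs_K(t)\gamma(0)+\sn_K(t)\gamma'(0)$. It follows that $\nu=\gamma'(0)=\cs_K(t)\gamma'(t)+K\sn_K(t)\gamma(t)$, where the last term is normal to $\M$ at $\gamma(t)$. Consequently
\begin{equation}\label{ZE}
[P]=\sn_K(s)\,\nu,\qquad Z=\tfrac12\cs_K(s)\big((n-1)\tn_K(s)-E\big).
\end{equation}

Given $(x,y)\in\hat\Omega$, let $\sigma$ be the reflection of $\R^{n+1}$ that exchanges $x$ and $y$. It restricts to an isometry of $\M$. For $F\in C^2(\hat\Omega)$ put
\[
\cL F(x,y)=\Delta_z\big(F(\sigma z,z)\big)\big|_{z=y}+2\langle\nabla v(x),\nabla_xF\rangle+2\langle\nabla v(y),\nabla_yF\rangle ,
\]
where $\sigma$ is held fixed as $z$ varies. The operator $\cL$ is linear, and $\cL F\le0$ at a local maximum of $F$. Since $\sigma$ is an isometry, $\cL[f]=[Lf]$ for $f\in C^2(\Omega)$.

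\begin{lemma}\label{twopoint}
For every $C^2$ function $f$ of one variable, we have on $\hat\Omega$
\begin{align}
\cL\big(f(s)\big)&=f''(s)-\frac{2Z}{\cs_K(s)}f'(s),\label{Lf}\\
\cL Z&\le-KZ-2K\Lambda\sn_K(s).\label{LZ}
\end{align}
\end{lemma}

\begin{proof}
The chords from $\sigma z$ to $z$ are all parallel, so $\nu(\sigma z,z)$ is constant for $z$ near $y$. Thus only the first order part of $\cL$ differentiates $\nu$. Let $\perp$ denote the component orthogonal to $\nu$. As $[P]^\perp=0$, the derivative of $\nu$ in the direction $(2\nabla v(x),2\nabla v(y))$ is
\[
\frac{2(\nabla v(y)-\nabla v(x))^\perp}{|y-x|}=-\frac{2[Y]^\perp}{\sn_K(s)} .
\]
So for every smooth map $V:\Omega\to\R^{n+1}$,
\[
\cL\langle[V],\nu\rangle=\langle[LV],\nu\rangle-\frac{2}{\sn_K(s)}\big\langle[V]^\perp,[Y]^\perp\big\rangle .
\]
Taking $V=Y$ and using \eqref{PY} gives \eqref{LZ}. Taking $V=P$ gives $\cL(\sn_K(s))=-K\sn_K(s)-2Z$.

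The function $z\mapsto\frac12d(\sigma z,z)$ is the distance to the fixed hypersurface of $\sigma$ in $\M$, so it has unit gradient at $y$. By the chain rule, $\cL(f(s))=f''(s)+f'(s)\cL s$. The case $f=\sn_K$ now shows that $\cL s=-2Z/\cs_K(s)$, and \eqref{Lf} follows.
\end{proof}

\subsection{Comparison with the model}
Fix $a$ with $\sqrt K<a<\pi/D$, and let
\[
\psi(s)=a\tan(as),\qquad b(s)=\cs_K(s)\psi(s).
\]
Both functions are smooth on $[0,D/2]$. We claim that
\begin{equation}\label{claim}
Z\ge b(s)\quad\text{on }\hat\Omega .
\end{equation}
By \eqref{ZE}, Theorem \ref{logconc} follows on letting $a\to\pi/D$.

From $\psi'=a^2+\psi^2$ and $\psi\ge\tn_K\ge0$ we get
\[
\frac{b'}{\cs_K}=a^2+\psi(\psi-\tn_K)\ge a^2,\qquad b''=2\psi b'-Kb-2Ka^2\sn_K .
\]
By Lemma \ref{twopoint}, the function $G=b(s)-Z$ therefore satisfies
\begin{equation}\label{key}
\cL G\ge\Big(\frac{2b'}{\cs_K}-K\Big)G+2K(\Lambda-a^2)\sn_K .
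\end{equation}
The coefficient of $G$ is at least $2a^2-K>0$. The last term vanishes if $K=0$, and is nonnegative by Lemma \ref{lambda} if $K>0$. Hence $G$ has no positive local maximum in $\hat\Omega$.

Suppose that $\sup G>0$, and take a maximizing sequence that converges in $\overline\Omega\times\overline\Omega$. By Lemma \ref{boundary} and \eqref{ZE} we have $G\le b(s)+Cs$, so the limit is off the diagonal. Neither of its two points lies on $\partial\Omega$, for otherwise $G\to-\infty$ by the same lemma. So $G$ attains a positive maximum in $\hat\Omega$. This contradiction proves \eqref{claim}. \qed

\begin{remark}
The factor $\cs_K(s)$ supplied by the chord is what makes the sign in \eqref{key} independent of the diameter. Testing against the geodesic amounts to maximizing $G/\cs_K(s)$. The coefficient of the linear term is then $2(\psi'-2\psi\tn_K)$. In the limiting case $a=K=1$ this is $2(1-\tan^2s)$, which is negative for $s>\pi/4$.
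\end{remark}

\section{Gap Estimate}\label{sec-gap}

The same operator $\cL$ gives the gap. We compare with a multiple of $\sin(as)$ slightly below the optimal one. This keeps the maximum off the diagonal, which then needs no separate analysis.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\phi_2$ be a second eigenfunction and $w=\phi_2/\phi_1$. By \eqref{ground}, $Lw=-\Gamma w$. Both eigenfunctions vanish on $\partial\Omega$ and $\nabla\phi_1\ne0$ there, so $w$ is smooth on $\overline\Omega$. Restricting the equation $\phi_1\Delta w+2\langle\nabla\phi_1,\nabla w\rangle=-\Gamma\phi_1w$ to $\partial\Omega$ shows that the normal derivative of $w$ vanishes.

Keep $\sqrt K<a<\pi/D$, so that $\cos(as)>0$ for $0\le s\le D/2$. On $\hat\Omega$ we have $\cL[w]=-\Gamma[w]$, while \eqref{Lf} and \eqref{claim} give
\begin{equation}\label{three}
\cL\big(\sin(as)\big)\le-a^2\sin(as)-2a\tan(as)\cdot a\cos(as)=-3a^2\sin(as).
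\end{equation}
Since $w$ is Lipschitz and not constant, $m=\sup_{\hat\Omega}\,[w]/\sin(as)$ is finite and positive. For $0<\theta<m$, the function
\[
F=[w]-\theta\sin(as)
\]
attains a positive maximum on $\overline\Omega\times\overline\Omega$, say at $(x,y)$. As $F$ vanishes on the diagonal, $x\ne y$.

Suppose one of the two points lies on $\partial\Omega$, and move it along the inward normal. The derivative of $[w]$ is zero and, by transversality, that of $s$ is negative. So $F$ increases, which is impossible. Thus $(x,y)\in\hat\Omega$, and at this point \eqref{three} yields
\[
0\ge\cL F\ge-\Gamma[w]+3a^2\theta\sin(as)\ge(3a^2\theta-\Gamma m)\sin(as).
\]
Hence $\Gamma\ge3a^2\theta/m$. Letting $\theta\to m$ and then $a\to\pi/D$ completes the proof.
\end{proof}

\end{document}
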